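# A short proof of the small-singular-set theorem for distributions in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fassarella, Mendson, dos Santos and Touzet proved the following. If a reduced invariant hypersurface $F=0$ of a codimension one distribution on $\mathbb P^n$ meets the singular set in codimension at least three, then the characteristic divides $\deg F$ and the distribution is $\ker dF$. We prove this with one division in the polynomial ring and a degree count. We also give short proofs of the other six theorems in the introduction of their paper.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic $p\ge0$, and $S=k[x_0,\dots,x_n]$ with $n\ge2$. A codimension one distribution $\mathcal D$ of degree $d$ on $\mathbb P^n$ is given by a form
$$\Omega=\sum A_i\,dx_i,\qquad \sum x_iA_i=0,$$
where the $A_i$ are homogeneous of degree $d+1$ and have no common factor. Its singular set is $Z(A_0,\dots,A_n)$. The empty set counts as having codimension at least $3$.

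A reduced hypersurface $Y=Z(F)$ is *invariant* if $\Omega\wedge dF/F$ has no poles, that is, if
$$\Omega\wedge dF\equiv0\pmod F. \tag{1}$$
This agrees with the definition in affine charts, since replacing $F$ by $F/x_i^{\deg F}$ changes $dF/F$ by a form regular on $x_i\neq0$.

Our main object is the theorem on small singular sets in [FMST].

**Theorem 1** ([FMST, Theorem 1.4]). *Let $Y=Z(F)$ be a reduced hypersurface invariant by $\mathcal D$. Suppose that $Y\cap\operatorname{Sing}\mathcal D$ has codimension at least $3$ in $\mathbb P^n$. Then $p>0$, $p$ divides $\deg F$, and*
$$dF=g\,\Omega\quad\text{for some nonzero } g\in S.$$
*In particular, $\mathcal D=\ker dF$ is integrable and $p$-closed.*

### Previous results

Over $\mathbb C$, Jouanolou showed that the hypotheses cannot hold when $\mathcal D$ is integrable [J, Corollary 4.2.7]. Esteves and Kleiman removed integrability and allowed any characteristic not dividing $\deg F$ [EK, Corollary 4.5]. They work in a more general setting and use residues and Hodge cohomology.

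The only earlier proof of the full statement that I know is the one in [FMST]. It has four stages:

1. a local decomposition of the defining form along $Y$;
2. the Camacho–Sad formula for singular curves in characteristic $p$, proved by the residue theorem and induction along an embedded resolution;
3. restriction to a general plane, with control of the new singularities created by tangencies;
4. a Čech cohomology argument on that plane.

For a foliation and a smooth $Y$ disjoint from the singular set, [FMST] also gives a shorter argument. It uses a decomposition $\Omega=H\,dF+F\eta$, following Cerveau and Lins Neto [CL].

### What is new

That decomposition divides $\Omega$ by $dF$ modulo $F$, so it requires control of the singularities of $Y$. We instead **divide $dF$ by $\Omega$ modulo $F$**. The codimension hypothesis is exactly what this division needs, and the remainder vanishes for degree reasons. All four stages above disappear, and all $n$ are treated at once. The division is the simplest case of the de Rham–Saito lemma [Sa], applied in $S/(F)$. We carry it out directly.

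Section 2 is the complete proof of Theorem 1. Sections 3–6 prove the other introductory theorems of [FMST].

| Theorem of [FMST] | Section | What is no longer needed |
|---|---|---|
| 1.4 | 2 | Stages 1–4 above |
| 1.5, 1.6 | 3 | The same, and the Cartier decomposition |
| 1.1, 1.2 | 4 | Local indices; for 1.1, also the classification on Hirzebruch surfaces |
| 1.3 | 5 | Formal normal forms, the $p$-divisor, parametrizations of branches |
| 1.7 | 6 | The estimates on multiplicities of pulled-back cycles |

Sections 2 and 5 use different methods from [FMST]. Sections 3, 4 and 6 shorten arguments whose basic ideas appear there. Section 5 also shows that the bound in their Theorem 1.3 is optimal up to a factor of two in the degree. No result of [FMST] is assumed.

## 2. Proof of Theorem 1

We use one textbook fact, Macaulay's unmixedness theorem for two polynomials [Ma, Theorems 17.6 and 17.7]. The remark after the proof shows how to avoid even this.

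> **(U)** Let $P,Q\in S$ be coprime nonconstant forms. If $b$ vanishes identically on no component of $Z(P,Q)$, then $bh\in(P,Q)$ implies $h\in(P,Q)$.

*Proof of Theorem 1.* Put $e=\deg F$. Choose a constant vector field $u$ such that $a=\Omega(u)$ vanishes identically on no component of $Y$. Then choose a constant vector field $v$ such that $b=\Omega(v)$ vanishes identically on no component of $Z(F,a)$. These choices are possible because each component in question lies in $Y$ and has codimension at most $2$. It is therefore not contained in $\operatorname{Sing}\mathcal D$, and it excludes only a proper linear subspace of $k^{n+1}$.

Contracting (1) with $u$ gives
$$a\,dF\equiv u(F)\,\Omega\pmod F. \tag{2}$$
Evaluating (2) on $v$ gives $b\,u(F)\in(F,a)$, so $u(F)\in(F,a)$ by (U). Since $u(F)$ is homogeneous of degree $e-1$, this means that $u(F)=ga$ with $g$ homogeneous.

Now (2) says that $F$ divides $a\,(dF-g\Omega)$. As $a$ is coprime to $F$, it follows that $F$ divides $dF-g\Omega$. The coefficients of this form have degree $e-1$, so
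$$dF=g\,\Omega .$$

We have $dF\ne0$, because $F$ is reduced and so is neither a constant nor a $p$-th power. Hence $g\ne0$. Euler's identity gives
$$eF=g\sum x_iA_i=0,$$
so $p>0$ and $p\mid e$. On the chart $x_i\neq0$, the distribution thus consists of the derivations that kill $F/x_i^e$. These are closed under brackets and $p$-th powers. ∎

**Remark (avoiding unmixedness).** Change coordinates so that $F$ is monic in $x_0$. Then $B=S/(F)$ is a finite free module over $R=k[x_1,\dots,x_n]$. By hypothesis $\dim B/(A_0,\dots,A_n)B\le n-2$. Hence $R\cap(A_0,\dots,A_n)B$ has height at least two and contains coprime nonzero elements $a,b$.

Write $a=\Omega(u)$ and $b=\Omega(v)$ in $B$, with $u,v$ now polynomial vector fields. By (1), $a\,v(F)=b\,u(F)$ in the free $R$-module $B$. Unique factorization in $R$ gives $u(F)=ag$ in $B$. Then (2) gives $dF\equiv g\Omega\pmod F$, and we take the part of degree $e-1$.

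## 3. Singular set of codimension at least three

**Corollary 2** ([FMST, Theorems 1.5 and 1.6]). *Suppose that $\operatorname{Sing}\mathcal D$ has codimension at least $3$.*

1. *If $\mathcal D$ is not integrable, it has no invariant hypersurface.*
2. *If $\mathcal D$ is integrable, then $d\Omega=0$, $p>0$ and $p\mid d+2$. It has a reduced invariant hypersurface if and only if $\Omega=dG$ for a form $G$ of degree $d+2$.*

*Proof.* Part 1 is immediate from Theorem 1.

Suppose $\Omega\wedge d\Omega=0$. Evaluating on general constant vector fields $u,v,w$ gives
$$\Omega(w)\,d\Omega(u,v)\in(\Omega(u),\Omega(v)).$$
As in Section 2, the codimension hypothesis lets us apply (U), so $d\Omega(u,v)\in(\Omega(u),\Omega(v))$. This element has degree $d$ and the generators have degree $d+1$. Hence $d\Omega=0$. Contracting $d\Omega$ with the radial field gives $(d+2)\Omega=0$.

If $\Omega=dG$, then $G$ is reduced because the $A_i$ have no common factor, and $Z(G)$ is invariant.

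Conversely, suppose there is an invariant hypersurface. By Theorem 1 there is a form $F$ with $dF=g\Omega$ and $0\ne g\in S$. Take such a form of least degree, reduced or not. Differentiating gives $dg\wedge\Omega=0$. Since the $A_i$ have no common factor, $dg=g_1\Omega$ with $g_1\in S$. Minimality forces $dg=0$, so $g$ is a $p$-th power.

Grade polynomials and differential forms by $(\mathbb Z/p)^{n+1}$, giving both $x_i$ and $dx_i$ the $i$-th unit vector as weight. Exterior differentiation and multiplication by $g$ preserve weights. Polynomials of weight zero are $p$-th powers, so $dF$ has no component of weight zero. Therefore neither does $\Omega$.

Each component $\Omega_\alpha$ with $\alpha\neq0$ is closed. Choose $i$ with $\alpha_i\ne0$. Cartan's formula for $\xi=x_i\partial_{x_i}$ gives
$$\alpha_i\Omega_\alpha=L_\xi\Omega_\alpha=d\big(\Omega_\alpha(\xi)\big).$$
So every component of $\Omega$ is the differential of a form of degree $d+2$. ∎

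## 4. Regular foliations on rational surfaces

A regular foliation on a smooth surface $X$ is a line subbundle $T\subset T_X$.

On the Hirzebruch surface $\mathbb F_e\to\mathbb P^1$, let $M$ be a section with $M^2=-e$. Its complement has the standard charts $(x,z)$ and $(y,w)=(1/x,z/x^e)$.

**Theorem 3** ([FMST, Theorems 1.1 and 1.2]).

1. *There is no regular foliation on $\mathbb P^2$.*
2. *A regular foliation on a del Pezzo surface is a ruling of $\mathbb P^1\times\mathbb P^1$ or of $\mathbb F_1$.*
3. *If a regular foliation on $\mathbb F_e$ is not the given ruling, then $e=0$ in $k$. Moreover, it is transverse to every fibre and is defined by $dz+\gamma(x)\,dx$, with $\gamma$ a polynomial of degree at most $e-2$.*

For the integer $e=0$, the foliation in part 3 is the second ruling. The minimal rational surfaces are $\mathbb P^2$ and the $\mathbb F_e$ with $e\ne1$, so parts 1 and 3 cover all of them.

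Put $N=T_X/T$ and $K=T^{-1}$, and write line bundles additively. On a projective rational surface, Whitney's formula gives
$$N=K-K_X,\qquad K\cdot N=-c_2(X)<0. \tag{3}$$
As in [FMST], the point is that $K$ and $N$ cannot both be nef. The following elementary case of the tangency and Camacho–Sad formulas (cf. [Br]) is all we need besides.

**Lemma 4.** *Let $C\subset X$ be a smooth rational curve.*

- *If $C$ is not invariant, then $N\cdot C\ge2$ and $K\cdot C\ge-C^2$.*
- *If $C$ is invariant, then $K\cdot C=-2$, $N\cdot C=C^2$, and $C^2=0$ in $k$.*

*In particular, if one fibre of a $\mathbb P^1$-bundle is invariant, then all fibres are.*

*Proof.* By adjunction, $N\cdot C-K\cdot C=C^2+2$. If $C$ is not invariant, the map $\mathcal O(2)=T_C\to N|_C$ is nonzero. If $C$ is invariant, then $T|_C=T_C$. This gives the intersection numbers.

In the invariant case, $T$ preserves the ideal $I$ of $C$. Thus $\nabla_vf=v(f)$ defines a connection on $I/I^2=\mathcal O(m)$, where $m=-C^2$. The transition function of this bundle is $t^m$. So $m\,dt/t$ is the difference of a form regular on $t\ne\infty$ and a form regular on $t\ne0$. Neither form has a $dt/t$ term, so $m=0$ in $k$.

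For the last assertion, an invariant fibre gives $K\cdot C=-2<0=-C^2$ for every fibre $C$. ∎

*Proof of Theorem 3.* **Part 1.** If $K=\mathcal O(t)$, then (3) reads $t(t+3)=-3$. The left side is even, a contradiction.

**Part 2.** We use Mori's cone theorem for surfaces, which holds in every characteristic [Mo, Theorems 1.2 and 2.1]. It says that on a del Pezzo surface $X\neq\mathbb P^2$, the cone of curves is generated by $(-1)$-curves and fibres of $\mathbb P^1$-bundle structures on $X$.

If $K$ were nef, then $N=K-K_X$ would be nef too, contradicting (3). So $K\cdot C<0$ for one of these generators $C$. By Lemma 4, $C$ is invariant and $C^2\ne-1$. Hence $C$ is a fibre, and the foliation is the corresponding ruling. Since $X$ is rational, $X=\mathbb F_e$. Finally $-K_X\cdot M=2-e>0$ gives $e\le1$.

**Part 3.** No fibre $L$ is invariant. So $b=K\cdot L\ge0$ and $N\cdot L=b+2$. Since $K\equiv bM+(K\cdot M+eb)L$, equation (3) becomes
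$$-4=b\,(N\cdot M)+(b+2)(K\cdot M+eb).$$
If $M$ were not invariant, the right side would be nonnegative. So $M$ is invariant, $e=0$ in $k$, and the equation reduces to
$$b\,\big(e(b+1)-2\big)=0.$$
If $b>0$, then $e=1$, which is not zero in $k$. Hence $b=0$. The nonzero map $T_L\to N|_L$ is then an isomorphism for every fibre $L$, which is transversality.

By transversality, $\partial_x$ lifts to a section $\partial_x+Q(x,z)\partial_z$ of $T$, with $Q$ a polynomial. Because $e=0$ in $k$, the lift of $\partial_y$ in the other chart is
$$\partial_y-y^{e-2}Q(1/y,w/y^e)\,\partial_w .$$
This is regular only if every monomial $x^iz^j$ of $Q$ satisfies $i+ej\le e-2$. That forces $j=0$ and $i\le e-2$. Take $\gamma=-Q$. ∎

## 5. Singular invariant curves

**Theorem 5** (contains [FMST, Theorem 1.3]). *Let $C=Z(f)\subset\mathbb A^2$ be a reduced curve of degree $\delta$, invariant by a foliation $\mathcal F$. Let $P\in\operatorname{Sing}C\setminus\operatorname{Sing}\mathcal F$. Then $p>0$, and $p$ divides the Tjurina number*
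$$\tau=\dim_k\mathcal O_{\mathbb A^2,P}/(f,f_x,f_y).$$
*In particular, $\delta(\delta-1)<p$ implies $\operatorname{Sing}C\subset\operatorname{Sing}\mathcal F$.*

*Proof.* Since $f$ is reduced, a general linear combination of $f_x$ and $f_y$ is coprime to $f$. So $1\le\tau\le\delta(\delta-1)$ by Bézout's theorem.

Let $v$ generate $\mathcal F$ at $P$. After rescaling $v$ and possibly exchanging $x$ and $y$, we have $v(x)=1$. Invariance means $v(f)=hf$ with $h\in\mathcal O_{\mathbb A^2,P}$. As is classical, $v$ then preserves $J=(f,f_x,f_y)$: for every local vector field $w$,
$$v(w(f))=w(hf)+[v,w](f)\in J.$$
Thus $v$ and multiplication by $x$ act on the $\tau$-dimensional space $\mathcal O_{\mathbb A^2,P}/J$, and their commutator is the identity. Taking traces gives $\tau=0$ in $k$. ∎

The authors of [FMST] ask for the least degree $\mathfrak l(p)$ of a curve having such a point $P$. For $p\ge5$, their upper bound is $\lceil p/2\rceil+1$. The true order of magnitude is $\sqrt p$.

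**Proposition 6.** *For $p\ge5$, we have $\sqrt p<\mathfrak l(p)\le2\lfloor\sqrt p\rfloor$.*

*Proof.* The lower bound follows from Theorem 5. For the upper bound we modify the classical curve $(y-x^m)^2=y^{2m}$, which has an $A_{2m^2-1}$ singularity. See [GN] for related constructions.

Let $m=\lfloor\sqrt p\rfloor$, and write $p=a+mb$ with $1\le a<m$. Then $2\le m\le b\le m+1$. Set
$$u=y-x^m,\qquad f=u^2-x^ay^b,$$
$$\omega=(4-b^2x^ay^{b-2})\,du+bm\,x^{a-1}y^{b-2}(2y+bu)\,dx .$$
The polynomial $f$ has degree $2m$, is singular at the origin, and is coprime to $xyu$. It is reduced, because $xf_x+myf_y=2mu^2$ is coprime to $f$.

Using $a=-mb$ in $k$ and $u^2\equiv x^ay^b$, we obtain, modulo $f$,
$$df\equiv\frac{u}{xy}\Big(x(2y-bu)\,du+bm\,u^2dx\Big),\qquad\text{hence}\qquad(2y+bu)\,df\equiv uy\,\omega .$$
Therefore $f$ divides $\omega\wedge df$.

The second coefficient of $\omega$ is nonzero and weighted homogeneous for the weights $(1,m)$, so all its irreducible factors vanish at the origin. The first coefficient equals $4$ there. Hence the two coefficients are coprime, and $\omega$ defines a foliation that is regular at the origin and leaves $Z(f)$ invariant. ∎

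## 6. Bott vanishing in the Chow ring

**Theorem 7** ([FMST, Theorem 1.7]). *Let $p>0$, and let $\mathcal F$ be a regular $p$-closed foliation of codimension $q$ on a smooth variety $X$. Every integral polynomial of weighted degree $\ell>q$ in the Chern classes of $N_{\mathcal F}$ lies in $p^{\ell-q}\,\mathrm{CH}^\ell(X)$.*

Like [FMST], we use the classical description of the quotient by $\mathcal F$ [Se, Ek]. The functions killed by $\mathcal F$ form the structure sheaf of a smooth variety $W$. Locally, $X$ has étale coordinates $x_1,\dots,x_r,y_1,\dots,y_q$ such that the $\partial_{x_i}$ span $T_{\mathcal F}$ and the $x_i^p,y_j$ are étale coordinates on $W$.

*Proof.* The inclusion $\mathcal O_W\subset\mathcal O_X$ and the $p$-th power map $\mathcal O_X\to\mathcal O_W$ define finite flat morphisms of schemes $\varphi:X\to W$ and $\psi:W\to X$. Here $\deg\psi=p^q$, and $\varphi\psi$ is the absolute Frobenius of $W$.

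The transition matrices $(\partial y'_j/\partial y_i)$ of $N_{\mathcal F}^*$ are killed by every $\partial_{x_h}$, because partial derivatives commute. So $N_{\mathcal F}$ is pulled back from $W$. The class in question is therefore represented by $\varphi^*Z$ for a cycle $Z$ of codimension $\ell$ on $W$.

Pullback by Frobenius multiplies $Z$ by $p^\ell$, since $(t_1^p,\dots,t_\ell^p)$ has colength $p^\ell$ in a regular local ring with regular parameters $t_1,\dots,t_\ell$. Hence, as cycles,
$$p^q\,\varphi^*Z=\psi_*\psi^*\varphi^*Z=p^\ell\,\psi_*Z .$$
The group of cycles is free, so $\varphi^*Z=p^{\ell-q}\,\psi_*Z$. ∎

## References

- **[Br]** M. Brunella, *Birational Geometry of Foliations*, IMPA Monographs 1, Springer, 2015.
- **[CL]** D. Cerveau and A. Lins Neto, *Holomorphic foliations in CP(2) having an invariant algebraic curve*, Ann. Inst. Fourier 41 (1991), 883–903.
- **[Ek]** T. Ekedahl, *Foliations and inseparable morphisms*, in Algebraic Geometry, Bowdoin 1985, Proc. Sympos. Pure Math. 46, Part 2, 1987.
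- **[EK]** E. Esteves and S. Kleiman, *Bounding solutions of Pfaff equations*, Comm. Algebra 31 (2003); arXiv:math/0304148.
- **[FMST]** T. Fassarella, W. Mendson, J. P. dos Santos and F. Touzet, *Foliations with small singular set in arbitrary characteristic*, arXiv:2607.18571 (2026).
- **[GN]** S. M. Gusein-Zade and N. N. Nekhoroshev, *On $A_k$-singularity on a plane curve of fixed degree*, arXiv:math/9906147.
- **[J]** J.-P. Jouanolou, *Équations de Pfaff algébriques*, Lecture Notes in Math. 708, Springer, 1979.
- **[Ma]** H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.
- **[Mo]** S. Mori, *Threefolds whose canonical bundles are not numerically effective*, Ann. of Math. 116 (1982), 133–176.
- **[Sa]** K. Saito, *On a generalization of de Rham lemma*, Ann. Inst. Fourier 26 (1976), 165–170.
- **[Se]** C. S. Seshadri, *L'opération de Cartier. Applications*, Séminaire C. Chevalley, Variétés de Picard, 1958–59.
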